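\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb,mathrsfs,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\bsa}{\boldsymbol{a}}
\newcommand{\bsb}{\boldsymbol{b}}
\newcommand{\bsr}{\boldsymbol{r}}
\newcommand{\bslambda}{\boldsymbol{\lambda}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\scrX}{\mathscr{X}}
\newcommand{\scrY}{\mathscr{Y}}
\newcommand{\cEnd}{\mathop{\mathcal{E}\mathit{nd}}\nolimits}
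\newcommand{\cHom}{\mathop{\mathcal{H}\mathit{om}}\nolimits}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Spec}{Spec}

\title{Colliding stacky points and intersections of hereditary orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abdelgadir, Chan, Okawa, and Ueda showed that an orbifold curve
whose stacky points collide has a flat noncommutative limit
of finite homological dimension.
We give a short proof of their theorem
by writing the limit as an intersection of hereditary orders,
one for each stacky point.
\end{abstract}

\maketitle

\section{Introduction}\label{sc:introduction}

A smooth orbifold curve can be regarded as a noncommutative curve,
since its coherent sheaves are the coherent modules
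over a hereditary order on the coarse moduli scheme
\cite[Corollary~7.8]{CI04}.
When stacky points collide,
the fiber product of the corresponding root stacks becomes singular.
In~\cite{ACOU}, Abdelgadir, Chan, Okawa, and Ueda construct another limit,
which is noncommutative and has finite homological dimension.
In this paper, we deduce this finiteness
from one short exact sequence of bimodules.

We first recall their construction.
Fix a smooth curve $C$, a positive integer $n$,
and integers $\bsr=(r_1,\ldots,r_n)$ greater than $1$.
Let
\begin{align}
  \varpi \colon \scrX_{\bsr} \to C \times C^n
\end{align}
be the fiber product over $C \times C^n$
of the $r_i$-th root stacks along the divisors
$D_i \coloneqq \{ (z,\bslambda) \mid z = \lambda_i \}$
for $i=1,\ldots,n$.
Its fiber $\bfX_{\bsr,\bslambda}$ over $\bslambda \in C^n$
is a smooth orbifold curve
if $\bslambda$ lies outside the big diagonal $\Delta \subset C^n$.
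For $\bsa \in \bZ^n$, let $\cO(\bsa)$ be the tensor product
of the $a_i$-th powers of the universal bundles of the $n$ root stacks.
Put
\begin{align}\label{eq:I0}
  I_0 \coloneqq
  \{ \bsa \in \bZ^n \mid 0 \le a_i < r_i \text{ for all } i,
  \text{ and } a_i \ne 0 \text{ for at most one } i \}
\end{align}
and
\begin{align}
  \cA_{\scrY_{\bsr}} \coloneqq
  \varpi_* \cEnd \Bigl( \bigoplus_{\bsa \in I_0} \cO(\bsa) \Bigr),
  \qquad
  \cA_{\bfY_{\bsr,\bslambda}} \coloneqq
  \cA_{\scrY_{\bsr}} |_{C \times \{\bslambda\}}.
\end{align}
The following is the main theorem of~\cite{ACOU},
together with the bound obtained in its proof.

\begin{theorem}[\cite{ACOU}]\label{th:main}
Let $C$, $n$, and $\bsr$ be as above.
\begin{enumerate}
\item\label{it:flat}
$\cA_{\scrY_{\bsr}}$ is flat over $C^n$.
\item\label{it:equivalent}
If $\bslambda \in C^n \setminus \Delta$, then
$\Qcoh \cA_{\bfY_{\bsr,\bslambda}} \simeq \Qcoh \bfX_{\bsr,\bslambda}$.
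\item\label{it:smooth}
The homological dimension of $\Qcoh \cA_{\bfY_{\bsr,\bslambda}}$
is at most two for every $\bslambda \in C^n$.
\end{enumerate}
\end{theorem}

The substantial part is \eqref{it:smooth}.
The proof in \cite[Sections~4--6]{ACOU}, which is the only earlier one we know,
presents $\cA = \cA_{\bfY_{\bsr,\bslambda}}$
by a quiver labeled by divisors.
It then finds a basis by the diamond lemma,
contracts cycles by Morita equivalences,
resolves the simple modules over each stalk,
and passes from the stalks to the curve by a spectral sequence.
That method also covers other labeled quivers,
which we do not consider.

Our proof is global, and never asks which of the $\lambda_i$ coincide.
Inside the matrix algebra $\cB = \Mat_{I_0}(\cO_C)$, one has
$\cA = \cB_1 \cap \cdots \cap \cB_n$,
where $\cB_i$ is a hereditary order ramified only at $\lambda_i$.
The words `at most one' in \eqref{eq:I0} mean that
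each column of a matrix is constrained by at most one of the $\cB_i$.
This gives an exact sequence
\begin{align}\label{eq:resolution}
  0 \to N \to \bigoplus_{i=1}^n N \otimes_{\cA} \cB_i
  \to (N \otimes_{\cA} \cB)^{\oplus (n-1)} \to 0
\end{align}
for every $N \in \Qcoh \cA$,
and shows that $\cB_i$ and $\cB$ are flat over $\cA$ on the left.
Hence the last two terms have injective dimension at most one,
and $N$ has injective dimension at most two.

The ingredients have classical precedents.
The sequence \eqref{eq:resolution} is analogous
to the Mayer--Vietoris presentations of Dicks~\cite{Dic77}
for colimits of rings.
Global dimensions are estimated through overrings in~\cite{Rob85},
and for fiber products of rings in~\cite{KK88}.
The stalks of $\cA$ are tiled orders,
whose global dimensions are studied, e.g., in~\cite{WR83,KK89}.
The Geigle--Lenzing orders of~\cite{IL16,LO17}
are also built from one order for each divisor,
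by tensor product instead of intersection.
We use no result from these papers.

In Section~\ref{sc:matrix}, we write $\cA$ as a matrix algebra.
Section~\ref{sc:smooth} contains two standard facts
on smooth orbifold curves, with proofs for completeness.
The new argument is in Section~\ref{sc:hd},
where Theorem~\ref{th:main} is proved.

\subsection{Notations and Conventions}

As in~\cite{ACOU},
the ground field $\bfk$ is algebraically closed of characteristic zero.
Curves are quasi-projective, and need not be proper.
For a quasi-coherent sheaf of algebras $\cE$,
we write $\Qcoh \cE$ for the category
of quasi-coherent right $\cE$-modules,
and $\Ext_{\cE}$ for the Ext groups in this category.
An abelian category has homological dimension at most $d$
if $\Ext^{d+1}$ vanishes identically.
If an exact functor $G$ between Grothendieck categories
has an exact left adjoint $F$,
then $G$ preserves injective resolutions, so that
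\begin{align}\label{eq:adjunction}
  \Ext^q(M, GN) \simeq \Ext^q(FM, N)
  \qquad \text{for all } q \ge 0.
\end{align}

\section{The matrix algebra describing \texorpdfstring{$\cA_{\bfY}$}{AY}}\label{sc:matrix}

Let $D_1,\ldots,D_n$ be any effective Cartier divisors on a variety $S$,
and let $\varpi \colon \bfX \to S$ be the fiber product
of the $r_i$-th root stacks along them.
Over an open subset $\Spec R \subset S$
on which each $D_i$ has an equation $t_i$, one has
\begin{align}\label{eq:chart}
  \bfX = \Bigl[ \Spec R' \Big/ \prod_{i=1}^n \mu_{r_i} \Bigr],
  \qquad
  R' \coloneqq R[x_1,\ldots,x_n] / (x_i^{r_i} - t_i)_{i=1}^n;
\end{align}
see \cite[Section~2]{Cad07}.
On this chart, quasi-coherent sheaves are
$\prod_i \bZ/r_i\bZ$-graded $R'$-modules,
$\varpi_*$ takes the part of degree zero,
and $\cO(\bsa)$ is the free module
$x^{-\bsa} R' \subset R'[x_1^{-1},\ldots,x_n^{-1}]$.

\begin{lemma}\label{lm:matrix}
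Let $\cT$ be a finite direct sum of line bundles $\cO(\bsa)$
with $0 \le a_i < r_i$ for all $i$, repetitions being allowed.
Then $\varpi_* \cEnd \cT$ is the algebra of matrices over $\cO_S$,
indexed by the summands of $\cT$,
whose entry in row $\bsb$ and column $\bsa$ lies in the ideal
\begin{align}\label{eq:entry}
  \cO_S \Bigl( - \sum_{i \,:\, a_i > b_i} D_i \Bigr).
\end{align}
\end{lemma}

\begin{proof}
On a chart, $\cHom(\cO(\bsa),\cO(\bsb))$ is $x^{\bsa-\bsb}R'$,
and composition is multiplication.
This module has the $R$-basis consisting of the monomials
$\prod_i x_i^{m_i}$ with $a_i-b_i \le m_i < a_i-b_i+r_i$.
Since $|a_i-b_i|<r_i$, the only one of degree zero is
$\prod_{i \,:\, a_i>b_i} t_i$.
The resulting identifications with \eqref{eq:entry} agree on overlaps,
because away from the $D_i$ they come from
trivializing the universal bundles by their tautological sections.
\end{proof}

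Take $S = C \times C^n$.
The ideal $\cO_S(-D_i)$ restricts on $C \times \{\bslambda\}$
to the ideal $\cO_C(-\lambda_i)$,
since a local equation of $D_i$ restricts to one of $\lambda_i$.
Thus Lemma~\ref{lm:matrix} gives
\begin{align}\label{eq:intersection}
  \cA \coloneqq \cA_{\bfY_{\bsr,\bslambda}}
  = \cB_1 \cap \cdots \cap \cB_n
  \ \subset \ \cB \coloneqq \Mat_{I_0}(\cO_C)
\end{align}
for every $\bslambda \in C^n$, where
\begin{align}\label{eq:Bi}
  \cB_i \coloneqq
  \{ (f_{\bsb\bsa}) \in \cB \mid
  f_{\bsb\bsa} \in \cO_C(-\lambda_i) \text{ whenever } a_i > b_i \}.
\end{align}
Now take $S=C$, and apply the lemma to $\bfX_{\bsr,\bslambda}$
and to the orbifold curve $\bfX_{r_i,\lambda_i}$ with one stacky point.
This gives
\begin{align}\label{eq:End}
  \cA \simeq \varpi_* \cEnd
  \Bigl( \bigoplus_{\bsa \in I_0} \cO_{\bfX_{\bsr,\bslambda}}(\bsa) \Bigr),
  \qquad
  \cB_i \simeq \varpi_* \cEnd
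  \Bigl( \bigoplus_{\bsa \in I_0} \cO_{\bfX_{r_i,\lambda_i}}(a_i) \Bigr).
\end{align}

\begin{example}
Let $\bsr=(2,2)$, order $I_0$ as $(0,0),(1,0),(0,1)$,
and put $\mathfrak{m}_i = \cO_C(-\lambda_i)$.
Whether or not $\lambda_1=\lambda_2$,
the equality \eqref{eq:intersection} reads
\begin{align*}
  \begin{bmatrix}
  \cO & \mathfrak{m}_1 & \mathfrak{m}_2 \\
  \cO & \cO & \mathfrak{m}_2 \\
  \cO & \mathfrak{m}_1 & \cO
  \end{bmatrix}
  =
  \begin{bmatrix}
  \cO & \mathfrak{m}_1 & \cO \\
  \cO & \cO & \cO \\
  \cO & \mathfrak{m}_1 & \cO
  \end{bmatrix}
  \cap
  \begin{bmatrix}
  \cO & \cO & \mathfrak{m}_2 \\
  \cO & \cO & \mathfrak{m}_2 \\
  \cO & \cO & \cO
  \end{bmatrix}.
\end{align*}
\end{example}

\section{Sheaves on smooth orbifold curves}\label{sc:smooth}

The two lemmas in this section belong to the dictionary
between smooth orbifold curves and hereditary orders
(cf.~\cite{CI04} and \cite[Section~2.2]{BBvG}).
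Neither involves a collision of points.

\begin{lemma}\label{lm:Morita}
Let $\bslambda \in C^n \setminus \Delta$,
and let $\cT$ be a finite direct sum of line bundles $\cO(\bsa)$
on $\bfX_{\bsr,\bslambda}$ such that, for each $i$,
every residue modulo $r_i$ occurs as $a_i$.
Put $\cE = \varpi_* \cEnd \cT$. Then
$\varpi_* \cHom(\cT,-) \colon \Qcoh \bfX_{\bsr,\bslambda} \to \Qcoh \cE$
is an equivalence.
\end{lemma}

\begin{proof}
This functor and its left adjoint $\varpi^*(-) \otimes_{\varpi^*\cE} \cT$
commute with restriction to open subsets of $C$,
so the invertibility of the unit and the counit is a local question.
As the $\lambda_j$ are distinct,
we may work on a chart \eqref{eq:chart}
on which all root constructions but one, say the $i$-th, are trivial.
Sheaves are then $\bZ/r_i\bZ$-graded modules over $R[x]/(x^{r_i}-t_i)$,
and $\cT$ is a finite sum of shifts of this ring
in which every shift occurs.
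So $\cT$ is a projective generator
and $\Hom(\cT,-)$ commutes with direct sums.
For any such object of a cocomplete abelian category,
$\Hom(\cT,-)$ is an equivalence
onto the category of right $\End(\cT)$-modules
\cite[Chapter~II, Theorem~1.3]{Bas68}.
\end{proof}

\begin{lemma}\label{lm:hereditary}
For $r \ge 1$ and $\lambda \in C$,
the category $\Qcoh \bfX_{r,\lambda}$
has homological dimension at most one.
In particular, so does $\Qcoh C = \Qcoh \bfX_{1,\lambda}$.
\end{lemma}

\begin{proof}
Every quasi-coherent sheaf on a noetherian algebraic stack
is the union of its coherent subsheaves \cite[Proposition~15.4]{LMB00}.
By Baer's criterion, it is therefore enough to prove $\Ext^2(M,N)=0$
for coherent $M$ and quasi-coherent $N$.
Choose a dense affine open $V \subset C \setminus \{\lambda\}$
on which $M$ is locally free,
and an affine open $U$ which contains the finite set $C \setminus V$
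and on which $\lambda$ has an equation $t$.
For an affine open $W \subset C$, put $N_W = j_* j^* N$,
where $j$ is the inclusion of $\varpi^{-1}(W)$.
The \v{C}ech sequence $0 \to N \to N_U \oplus N_V \to N_{U \cap V} \to 0$
gives an exact sequence
\begin{align*}
  \Ext^1(M,N_{U \cap V}) \to \Ext^2(M,N)
  \to \Ext^2(M,N_U) \oplus \Ext^2(M,N_V).
\end{align*}
Since $j$ is an affine open immersion,
\eqref{eq:adjunction} gives $\Ext^q(M,N_W) \simeq \Ext^q(j^*M,j^*N)$.
For $W=V$ and $W = U \cap V$, this vanishes when $q>0$,
as $j^*M$ is projective.
For $W=U=\Spec R$, it is the degree zero part of an Ext group
over the regular one-dimensional ring $R[x]/(x^r-t)$,
and vanishes when $q>1$.
\end{proof}

\section{Homological dimension of \texorpdfstring{$\cA_{\bfY}$}{AY}}\label{sc:hd}

Let $\bslambda \in C^n$ be arbitrary,
and let $\cA \subset \cB_i \subset \cB$ be as in \eqref{eq:intersection}.
We write $\bfe_{\bsa} \in \cA$ for the diagonal matrix unit at $\bsa \in I_0$,
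and $\cB^{\oplus n}/\cB \simeq \cB^{\oplus(n-1)}$
for the quotient by the diagonal copy of $\cB$.

\begin{proposition}\label{pr:columns}
As left $\cA$-modules, $\cB$ and the $\cB_i$ are direct sums
of modules of the form $\cA\bfe_{\bsa}$, and hence are flat.
The complex of $\cA$-bimodules
\begin{align}\label{eq:bimodules}
  0 \to \cA \xrightarrow{\ \mathrm{diag}\ } \bigoplus_{i=1}^n \cB_i
  \to \cB^{\oplus n}/\cB \to 0
\end{align}
is split exact as a complex of left $\cA$-modules.
\end{proposition}

\begin{proof}
Both assertions can be checked one column at a time.
The condition in \eqref{eq:Bi} is empty on the columns $\bsa$ with $a_i=0$.
In particular, $\cA\bfe_0$ is the full column $P \coloneqq \cO_C^{I_0}$.
Given $\bsa \in I_0$, choose $i$ such that $a_j=0$ for all $j \ne i$. Then
\begin{align}\label{eq:columns}
  \cB_j \bfe_{\bsa} = \cB \bfe_{\bsa} = P \quad (j \ne i),
  \qquad \text{and hence} \qquad
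  \cB_i \bfe_{\bsa} = \cA \bfe_{\bsa}.
\end{align}
This proves the first assertion.
The column $\bsa$ of \eqref{eq:bimodules} is
\begin{align*}
  0 \to \cA\bfe_{\bsa}
  \to \cA\bfe_{\bsa} \oplus \bigoplus_{j \ne i} P
  \to P^{\oplus n}/P \to 0.
\end{align*}
It is split exact, since the first component of the first map is the identity,
and the second map restricts to an isomorphism on $\bigoplus_{j \ne i} P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lm:matrix}, the sheaf $\cA_{\scrY_{\bsr}}$
is a direct sum of line bundles on $C \times C^n$,
which proves \eqref{it:flat}.
Lemma~\ref{lm:Morita} and the first isomorphism in \eqref{eq:End}
prove \eqref{it:equivalent}.

For \eqref{it:smooth}, note that $\Qcoh \cB \simeq \Qcoh C$,
and that $\Qcoh \cB_i \simeq \Qcoh \bfX_{r_i,\lambda_i}$
by \eqref{eq:End} and the one-point case of Lemma~\ref{lm:Morita}.
These categories have homological dimension at most one
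by Lemma~\ref{lm:hereditary}.
Let $M,N \in \Qcoh \cA$, and write $\otimes$ for $\otimes_{\cA}$.
By Proposition~\ref{pr:columns},
applying $N \otimes (-)$ to \eqref{eq:bimodules}
gives the exact sequence \eqref{eq:resolution} in $\Qcoh \cA$.
By the same proposition,
the left adjoints $(-) \otimes \cB_i$ and $(-) \otimes \cB$
of the restrictions of scalars to $\cA$ are exact.
So \eqref{eq:adjunction} turns the long exact sequence
of $\Ext_{\cA}(M,-)$ into
\begin{align}\label{eq:MV}
  \cdots \to \Ext^{q-1}_{\cB}(M \otimes \cB, N \otimes \cB)^{\oplus(n-1)}
  \to \Ext^q_{\cA}(M,N)
  \to \bigoplus_{i=1}^n \Ext^q_{\cB_i}(M \otimes \cB_i, N \otimes \cB_i)
  \to \cdots.
\end{align}
Both outer terms vanish for $q \ge 3$, which proves \eqref{it:smooth}.
\end{proof}

\begin{remark}
The sequence \eqref{eq:MV} also shows that
the bound is attained for every $\bslambda \in \Delta$.
Suppose that exactly $m \ge 2$ of the $\lambda_i$ are equal to a point $p$,
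and let $M=N$ be the image of $\bfe_0\cA$ in $\bfe_0\cB/\bfe_0\cB(-p)$.
Then $M\bfe_{\bsa}$ is zero if $a_i>0$ for some $i$ with $\lambda_i=p$,
and is the skyscraper sheaf $\bfk(p)$ otherwise.
By \eqref{eq:columns}, the modules $M \otimes \cB$ and $M \otimes \cB_i$
correspond to simple sheaves supported over $p$
on $C$ and on $\bfX_{r_i,\lambda_i}$ respectively.
The space of self-extensions of a simple sheaf
is the part of the tangent line fixed by the stabilizer,
which is $\bfk$ at an ordinary point and $0$ at a stacky point.
Hence $\Ext^2_{\cA}(M,M)$ is the cokernel of a linear map
$\bfk^{n-m} \to \bfk^{n-1}$, and is non-zero.
\end{remark}

\end{document}
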